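\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,body={16.3cm,22.8cm},centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\egp}{\mathsf{egp}}
\newcommand{\gp}{\mathsf{gp}}
\newcommand{\ngp}{\overline{\mathsf{gp}}}
\newcommand{\sB}{\mathsf B}
\newcommand{\sH}{\mathsf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
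\newcommand{\te}{\otimes}
\newcommand{\sus}{\subseteq}
\newcommand{\td}{\tilde\delta}
\newcommand{\ep}{\epsilon_{\mathsf p}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Aut}{Aut}

\title[Bounded generalized permutahedra and cointeraction]
{Bounded generalized permutahedra and classical cointeraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Generalized permutahedra, Submodular functions, Tangent cones, Prime posets, Double bialgebras, Cointeraction}
\subjclass[2020]{16T15, 16T30, 52B05}

\begin{document}

\begin{abstract}
G.~Fl{\o}ystad and D.~Manchon proved that faces and tangent cones define a measuring on extended generalized permutahedra. We show that this measuring factors through a cointeraction in the classical comodule sense, defined over the integers, in which polytopes produce only polytopes.

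Bounded generalized permutahedra thus form a double bimonoid once the values of constant coordinates are forgotten. Their normal equivalence classes also form a double bimonoid, and their Hopf algebra over $\QQ$ is a double bialgebra with nothing forgotten. For species, we prove that both the forgetting and the use of subtraction are necessary. The main tool is an existence theorem for formal sums of polytopes with prescribed faces and normal cones.
\end{abstract}

\maketitle

\section{Introduction}

Generalized permutahedra are the polytopes whose edges are parallel to vectors $e_i-e_j$. They encode graphs, hypergraphs and matroids. Allowing unbounded polyhedra gives the extended generalized permutahedra (EGP's), which also encode preorders. M.~Aguiar and F.~Ardila \cite{AA} made these two classes into Hopf monoids $\gp\sus\egp$. The product is the cartesian product, and the coproduct $\Delta$ records certain faces.

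The Hopf algebras of rooted trees \cite{CEM}, of preorders \cite{FFM1} and of graphs \cite{Fo1} have a second coproduct, which cointeracts with the first. For EGP's, G.~Fl{\o}ystad and D.~Manchon \cite[Theorem 8.1]{FM} proved that
\begin{equation}\label{eq:delta}
\delta(P)=\sum_{F\text{ face of }P}F\te\cone_F(P),
\end{equation}
where $\cone_F(P)$ is the tangent cone, is a \emph{measuring} from EGP's to affine cones. This map has no left counit. It also leaves the class of polytopes, since tangent cones are unbounded. Two questions remain. Is there a classical cointeraction behind $\delta$? Can it be built from polytopes alone when $P$ is a polytope?

We answer both affirmatively. Let $q:\egp\to\egp^\circ$ be the quotient which forgets the value of each coordinate that is constant on a polyhedron. For matroids this identifies loops with coloops. Our main result, Theorem \ref{thm:main}, gives a coaction with integer coefficients
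\[
\rho:\egp[I]\longrightarrow\egp^\circ[I]\te\egp[I]
\]
with the following properties.
\begin{itemize}
\item It makes $\egp$ a comodule bimonoid in the classical sense.
\item If $P$ is a polytope, then both tensor factors of $\rho(P)$ contain only polytopes. So $\gp^\circ=q(\gp)$ is a double bimonoid.
\item There is a bimonoid retraction $\pi$ of $\egp$ onto the affine cones with
\[
(1\te\pi)\rho=(q\te1)\delta .
\]
\end{itemize}
The last formula recovers all of $\delta$, because the constant coordinates of $F$ can be read off from $\cone_F(P)$.

The method gives two more results on polytopes. The Hopf monoid $\ngp$ of normal equivalence classes is a double bimonoid over $\ZZ$, and its counit is the basic character of \cite{AA} (Theorem \ref{thm:normal}). The Hopf algebra over $\QQ$ of generalized permutahedra up to relabelling is a double bialgebra, with a second coproduct $\td$ such that $(1\te\pi)\td=\delta$ (Theorem \ref{thm:hopf}). No quotient is needed there.

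One would like to remove $q$ for species too, and to have nonnegative coefficients as in \eqref{eq:delta}. Neither is possible. The Hopf monoid $\gp$ itself is not a double bimonoid over any nonzero commutative ring, and $\gp^\circ$ is the largest quotient that can serve (Theorem \ref{thm:quotient}). None of the Hopf monoids above is a double bimonoid over a semiring without $-1$ (Theorem \ref{thm:signs}). In particular $\egp$ is not a double bimonoid in the category $\mathbf{set}_\NN$ used in \cite{FM}, whatever the second coproduct and its counit.

The geometric input is Theorem \ref{thm:fill}, a converse to the coassociativity of $\delta$. When $|I|\ge3$, any coassociative prescription of bounded proper faces, with their normal cones, is realized by an integer combination of polytopes of dimension $|I|-1$. The coaction is then given by a recursion. We do not claim that it is unique, and we have no cancellation-free formula for it.

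Apart from \cite{FM}, the closest work is by L.~Foissy. In \cite{Fo3} he obtains a double bialgebra on a class of Boolean functions, for the restriction coproduct rather than that of \cite{AA}. In \cite{Fo4} he finds obstructions to second coproducts of a prescribed combinatorial form. The map $\pi$ is a weighted version of the Brion morphism of F.~Ardila and M.~Sanchez \cite{AS}. Other borrowed ideas are credited where they occur.

\medskip
The article has two parts and an appendix.

\medskip
\noindent\textbf{Part I. Faces.}
Section \ref{sec:basic} fixes notation. Section \ref{sec:pre} attaches a face operator to each preorder, and reduces these operators to those of prime preorders and of preorders with two bubbles. Section \ref{sec:fill} constructs polytopes with prescribed faces.

\medskip
\noindent\textbf{Part II. Cointeractions.}
Section \ref{sec:main} proves the main theorem. Section \ref{sec:var} treats normal equivalence classes and the Hopf algebra. Section \ref{sec:obs} gives the two obstructions.

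\medskip
\noindent\textbf{Appendix. Semirings.}
We recall how statements about semirings without subtraction reduce to the Boolean semiring.

\section{Polyhedra and species}\label{sec:basic}

We collect the facts on EGP's that we need, and define cointeraction. Proofs of the facts are in \cite{AA}, \cite{Fu} and \cite[Section 7]{FM}.

\subsection{Tight sets}
Let $I$ be a finite set. For $x\in\RR I$ and $A\sus I$ put $x_A=\sum_{i\in A}x_i$. A function $z:2^I\to\RR\cup\{\infty\}$ with $z(\emptyset)=0$ and $z(I)<\infty$ is \emph{submodular} if $z(A)+z(A')\ge z(A\cup A')+z(A\cap A')$ for all $A,A'$. Its EGP is
\[
P=\{x\in\RR I\mid x_I=z(I),\ x_A\le z(A)\text{ for all }A\sus I\}.
\]
We call $z(I)$ the \emph{total} of $P$. A set $A$ is \emph{tight} at $x\in P$ if $x_A=z(A)$. Minkowski sums are written $\boxplus$, to distinguish them from formal sums.

\begin{fact}\label{fact:tight}
We have $z(A)=\sup_{x\in P}x_A$. The sets tight at a point are closed under union and intersection. A Minkowski sum of EGP's is an EGP, and a set is tight at a sum of points if and only if it is tight at each summand.
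\end{fact}

\begin{fact}\label{fact:coprod}
If $z(S)<\infty$, the points where $S$ is tight form a face $\Delta_SP=P_{|S}\times P_{/S}$. The factors have the functions $A\mapsto z(A)$ on $S$ and $A\mapsto z(S\cup A)-z(S)$ on $I\setminus S$. We put $\Delta_SP=0$ if $z(S)=\infty$.
\end{fact}

The \emph{bubbles} of a preorder are the classes of the relation $i\le j\le i$.

\begin{fact}\label{fact:face}
The sets that are tight on the whole of a face $F$ are the down-sets of a preorder $Q_F$. The face is a product, over the bubbles $B$ of $Q_F$, of EGP's of dimension $|B|-1$. The cone $\cone_F(P)$ is defined by $x_I=z(I)$ and by $x_A\le z(A)$ for the down-sets $A$ of $Q_F$.
\end{fact}

An EGP on $I$ is \emph{connected} if it has dimension $|I|-1$. Every EGP is uniquely a product of connected ones.

\subsection{Squares}
A \emph{square} of direction $\{i,j\}$ is a family $\{C,\,C\cup i,\,C\cup j,\,C\cup\{i,j\}\}$, with $i\ne j$ outside $C$. The \emph{defect} of a real function $z$ on it is
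\[
z(C\cup i)+z(C\cup j)-z(C)-z(C\cup\{i,j\}).
\]
By telescoping, $z(A)+z(A')-z(A\cup A')-z(A\cap A')$ is a sum of defects, one of direction $\{i,j\}$ for each $i\in A\setminus A'$ and $j\in A'\setminus A$. So $z$ is submodular if and only if all its defects are nonnegative.

The \emph{standard permutahedron} is the Minkowski sum of the segments $[e_i,e_j]$. All its defects are $1$. Let $\Pi_t$ be its translate along $(1,\dots,1)$ with total $t$, and let $o_t$ be the point whose coordinates all equal $t/|I|$.

\subsection{Cointeraction}
Our species take values in free abelian groups, and \emph{natural} means compatible with bijections; see \cite{AM}. Let $\egp[I]$ have the EGP's on $I$ as basis. Let $\gp[I]$ be spanned by the polytopes, and $V[I]$ by the connected EGP's. The cartesian product identifies $\egp[S]\te\egp[I\setminus S]$ with a subgroup of $\egp[I]$. With the maps $\Delta_S$ as coproduct, $\egp$ and $\gp$ are commutative bimonoids. A \emph{character} is a natural multiplicative map to $\ZZ$.

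The EGP's on a one-element set are the points $[a]$, $a\in\RR$. The differences $[a]-[b]$ are primitive, so the quotients by the ideal they generate are bimonoids. These are $\egp^\circ$ and $\gp^\circ$, and $q$ is the quotient map.

\begin{definition}\label{def:coint}
Let $\sB$ be a commutative monoid in species. Suppose each $\sB[I]$ is a coalgebra, with natural and multiplicative coproduct $\td$ and counit $\epsilon$. A bimonoid $\sH$ with $\sH[\emptyset]=\ZZ$ is a \emph{comodule bimonoid} over $\sB$ if there are natural multiplicative maps $\rho:\sH[I]\to\sB[I]\te\sH[I]$ with
\begin{equation}\label{eq:axioms}
(\epsilon\te1)\rho=\id,\qquad(\td\te1)\rho=(1\te\rho)\rho,\qquad(1\te\Delta_S)\rho=\rho\,\Delta_S .
\end{equation}
In the last equation $\rho$ acts on both factors of $\sH[S]\te\sH[I\setminus S]$, and the two left factors are multiplied. If $\sB=\sH$ and $\rho=\td$, then $\sH$ is a \emph{double bimonoid}. The same axioms for an ordinary bialgebra define a \emph{double bialgebra}.
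\end{definition}

The theorem of \cite{FM} says that $\delta$ is multiplicative and satisfies the last equation of \eqref{eq:axioms}. Hence $(\epsilon\te1)\delta$ is a morphism of bimonoids for every character $\epsilon$.

\section{Preorders and faces}\label{sec:pre}

We split $\delta$ into operators indexed by preorders. We then introduce a graph which restricts the operators that can be nonzero on a given polyhedron.

\subsection{Face operators}
Let $Q$ be a preorder on $I$. For a bubble $B$, let $D_B$ be the set of elements strictly below $B$. Let $\egp[Q]\sus\egp[I]$ be spanned by the products $\prod_BP_B$, where $P_B$ is an EGP on the bubble $B$. Define two linear operators on $\egp[I]$.
\begin{itemize}
\item $d_QP$ is the face $F$ with $Q_F=Q$, or $0$ if there is none.
\item $\Delta_QP$ is the set of points of $P$ where all down-sets of $Q$ are tight, or $0$ if this set is empty.
\end{itemize}
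Thus $\Delta_S$ belongs to the preorder with two bubbles $S<I\setminus S$. We call $Q$ a \emph{substitution into} $Q_0$ if the two preorders agree on all pairs lying in different bubbles of $Q_0$. The passage from $d_Q$ to $\Delta_Q$ is modelled on the isomorphism between two operads of posets in \cite{FFM2}.

\begin{lemma}\label{lem:ops}\leavevmode
\begin{itemize}
\item[a.] If $\Delta_QP\ne0$, then $\Delta_QP=\prod_BP_B$, where $P_B$ has the function $A\mapsto z(D_B\cup A)-z(D_B)$.
\item[b.] For $P_1$ on $S$ and $P_2$ on $T$, we have $\Delta_Q(P_1\times P_2)=\Delta_{Q|S}P_1\times\Delta_{Q|T}P_2$.
\item[c.] If $Q$ is a substitution into $Q_0$, then $\Delta_Q=\Delta_Q\Delta_{Q_0}$.
\item[d.] Let $Q$ have $k$ bubbles, and let $p_k$ be the projection onto the EGP's with exactly $k$ connected factors. Then $p_k\Delta_Q=\sum_{Q'}d_{Q'}$, summed over the preorders $Q'\sus Q$ with the same bubbles as $Q$.
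\end{itemize}
\end{lemma}

\begin{proof}
a. Choose a linear extension of the poset of bubbles. A point where all its initial segments are tight has the same sums $x_B$ as the points of $\Delta_QP$, so it lies in $\Delta_QP$. By Fact \ref{fact:coprod}, $\Delta_QP$ is then a product over the bubbles. To find the factor on $B$, choose an extension which begins with $D_B$ followed by $B$.

b. A set $A$ is tight in the product if and only if $A\cap S$ and $A\cap T$ are tight in the factors. The down-sets of $Q|S$ are the traces on $S$ of those of $Q$, and likewise for $T$.

c. The down-sets of $Q$ include those of $Q_0$. They are the unions of sets $D_B\cup A$, where $B$ is a bubble of $Q_0$ and $A$ is a down-set of $Q|B$. By part a, $D_B\cup A$ is tight at $x\in\Delta_{Q_0}P$ if and only if $A$ is tight at the component of $x$ in $P_B$. Now use part b.

d. Suppose $F=\Delta_QP$ has $k$ connected factors. Then $Q_F$ has the bubbles of $Q$. Every down-set of $Q$ is one of $Q_F$, so $Q_F\sus Q$. Conversely, let $F$ be a face such that $Q_F\sus Q$ has the bubbles of $Q$. Then $F\sus\Delta_QP$, and $\dim\Delta_QP\le|I|-k=\dim F$. So $F=\Delta_QP$.
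\end{proof}

\subsection{Prime preorders}
A \emph{module} of a graph or poset is a subset $X$ such that each element outside $X$ is related in the same way to all elements of $X$. A graph or poset with at least three elements is \emph{prime} if its only nonempty modules are the singletons and the whole set. A preorder is \emph{prime} if its poset of bubbles is prime.

Every preorder with at least two bubbles is a substitution into some $Q_0$ which is prime or has two bubbles. To see this, take $Q_0$ with as few bubbles as possible, but at least two. A nontrivial module of its poset could be collapsed to one bubble.

The following is due to T.~Gallai \cite{Ga}; for part a see also \cite[Theorem 53]{PZ}.

\begin{fact}\label{fact:gallai}\leavevmode
\begin{itemize}
\item[a.] The comparability graph of a prime poset $Y$ is prime. The only posets with this comparability graph are $Y$ and $Y^\op$.
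\item[b.] Substitute nonempty graphs for the vertices of a prime graph. The resulting graph and its complement are connected, and its maximal proper modules are the vertex sets of the substituted graphs.
\end{itemize}
\end{fact}

\subsection{The graph of a polyhedron}
Two elements $i,j$ are \emph{separated} in $P$ if there are sets $A,A'$, tight at a common point, with $i\in A\setminus A'$ and $j\in A'\setminus A$. Let $\Gamma(P)$ be the graph on $I$ whose edges are the pairs that are not separated. For a product $F=\prod_BF_B$ over the bubbles of $Q$, let $\Gamma(Q,F)$ be obtained by substituting the $\Gamma(F_B)$ into the comparability graph of the poset of bubbles.

We call $P$ \emph{joined} if, for some $\emptyset\ne S\subsetneq I$, the graph $\Gamma(P)$ contains every pair with one element in $S$ and one outside.

\begin{lemma}\label{lem:graph}\leavevmode
\begin{itemize}
\item[a.] $\Gamma(P_1\times P_2)=\Gamma(P_1)\sqcup\Gamma(P_2)$ and $\Gamma(P)\sus\Gamma(P\boxplus P')$.
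\item[b.] If all defects of direction $\{i,j\}$ of a polytope $P$ are positive, then $\{i,j\}\in\Gamma(P)$.
\item[c.] If $\Delta_QP=F\neq0$, then $\Gamma(P)\sus\Gamma(Q,F)$.
\item[d.] A joined EGP $P$ is connected, and $\Delta_QP=0$ for all prime $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Part a follows from the description of tight sets in products and Minkowski sums. For b, two sets tight at a common point give equality in the submodular inequality. If they separate $i$ and $j$, some defect of direction $\{i,j\}$ vanishes.

For c, two elements that are incomparable in $Q$ are separated by their principal down-sets. If $A,A'$ separate two elements in $F_B$, then $D_B\cup A$ and $D_B\cup A'$ separate them in $P$, by Lemma \ref{lem:ops}a.

For d, the graph $\Gamma(P)$ is connected, so $P$ is connected by part a. The complement of $\Gamma(P)$ is disconnected, so the second claim follows from part c and Fact \ref{fact:gallai}.
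\end{proof}

\section{Polytopes with prescribed faces}\label{sec:fill}

By Lemma \ref{lem:ops}, the proper faces of a connected EGP and their preorders are determined by the $\Delta_S$ and the $\Delta_Q$ with $Q$ prime. We determine which values these operators can take together. In this section $|I|\ge2$, and the indices $S,S'$ of a family run over the proper nonempty subsets of $I$.

\subsection{The existence theorem}
Let $Z'[I]$ be the group of families $h=(h_S)$, with $h_S\in\egp[S]\te\egp[I\setminus S]$, such that
\begin{equation}\label{eq:compat}
\Delta_{S'}h_S=\Delta_Sh_{S'}\qquad\text{whenever }S\sus S'.
\end{equation}
Put $Z''[I]=\bigoplus_{Q\text{ prime}}\egp[Q]$ and $Z[I]=Z'[I]\oplus Z''[I]$. The \emph{boundary} map is
\[
\partial=(\partial',\partial''):\egp[I]\to Z[I],\qquad \partial'P=(\Delta_SP)_S,\quad\partial''P=(\Delta_QP)_{Q\text{ prime}}.
\]
The \emph{mass} $m:\gp[I]\to\ZZ[\RR]$ is the linear map to the group ring which sends a polytope of total $t$ to $[t]$. It is multiplicative, and $m\Delta_S=m$. Let $Z^0[I]\sus Z[I]$ consist of the elements whose terms are all polytopes and whose components $h_S$ all have mass zero.

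\begin{theorem}\label{thm:fill}
There is a natural linear map $\sigma:Z[I]\to V[I]$, preserving totals, such that $\partial\sigma=\id$ and $\sigma(Z^0[I])\sus\gp[I]$.
\end{theorem}

\begin{corollary}\label{cor:fill}
An element of $Z[I]$ whose terms are polytopes is the boundary of an integer combination of connected polytopes if and only if all its components $h_S$ have the same mass. This condition always holds when $|I|\ge3$.
\end{corollary}

\begin{proof}
It is necessary since $m\Delta_S=m$. If the common mass is $\sum n_t[t]$, subtract $\sum n_t\partial\Pi_t$ to get an element of $Z^0[I]$. By \eqref{eq:compat} comparable sets give the same mass, and for $|I|\ge3$ the poset of proper nonempty subsets is connected.
\end{proof}

The theorem will follow from three lemmas.

\subsection{Extending from sublattices}
The first lemma extends submodular functions as generically as possible. This is similar in spirit to the free product of matroids of H.~Crapo and W.~Schmitt \cite{CS}.

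\begin{lemma}\label{lem:bounded}
There is a natural linear map $\sigma_b:Z'[I]\to\gp[I]$, preserving totals, whose values are combinations of joined polytopes, and such that $\partial'\sigma_bh=h$ whenever $(h,0)\in Z^0[I]$.
\end{lemma}

\begin{proof}
Let $L_S$ be the lattice of subsets comparable with $S$, and let $\cL$ be the set of intersections of one or more $L_S$. For $L\in\cL$ let $G(L)$ be the free abelian group on the real submodular functions on $L$ that vanish at $\emptyset$. Restriction of functions extends linearly. We have $G(L_S)=\gp[S]\te\gp[I\setminus S]$, and $\Delta_S$ is restriction to $L_S$. The mass is restriction to $\{\emptyset,I\}\in\cL$. Let $N(L)\sus G(L)$ consist of the elements that restrict to zero on every $L'\subsetneq L$ in $\cL$.

\smallskip
\emph{Step 1: extending one function.} Put
\[
\theta_S(A)=\sqrt{|A\setminus S|\cdot|S\setminus A|}.
\]
This vanishes on $L_S$. Consider a square with least set $C$, and put $a=|C\setminus S|$ and $b=|S\setminus C|$. According as its direction has $0$, $1$ or $2$ elements in $S$, the defect of $\theta_S$ is
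\begin{gather*}
\sqrt b\,\bigl(2\sqrt{a+1}-\sqrt a-\sqrt{a+2}\bigr),\qquad
\bigl(\sqrt{a+1}-\sqrt a\bigr)\bigl(\sqrt b-\sqrt{b-1}\bigr),\\
\text{or}\qquad\sqrt a\,\bigl(2\sqrt{b-1}-\sqrt b-\sqrt{b-2}\bigr).
\end{gather*}
So the defect is positive unless the square lies in $L_S$. Hence $\theta_L=\sum_{S:\,L\sus L_S}\theta_S$ vanishes on $L$, and has positive defect on every square not contained in $L$.

For a submodular $w$ on $L$, let $w^M$ equal $w$ on $L$ and $M\theta_L$ elsewhere. For large $M$, all defects of $w^M$ on squares not contained in $L$ are positive. Call such an $M$ \emph{admissible}. Then $w^M$ is submodular. Its polytope is joined by Lemma \ref{lem:graph}b, applied to any $S$ with $L\sus L_S$. For fixed $M$, the restriction of $w^M$ to $L'$ depends only on $w|_{L\cap L'}$. So if $h\in N(L)$ and $M$ is admissible for all terms of $h$, the termwise extension satisfies
\begin{equation}\label{eq:ext}
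h^M|_L=h,\qquad h^M|_{L'}=0\quad\text{for }L'\in\cL\text{ with }L\not\sus L'.
\end{equation}

\smallskip
\emph{Step 2: making the extension linear.} We construct linear maps $E_L:G(L)\to\gp[I]$ such that
\begin{equation}\label{eq:E}
E_L(h)|_L=h\ \text{ for }h\in N(L),\qquad E_L(h)|_{L'}=0\ \text{ for }h\in G(L),\ L\not\sus L'.
\end{equation}
Suppose they are known for all $L$ in a down-set $\mathcal M$ of $\cL$. Given a family $(h_L)_{L\in\mathcal M}$ with $h_L\in G(L)$, put
\[
s_0=0,\qquad s_j=s_{j-1}+\sum_{L\in\mathcal M,\ |L|=j}E_L\bigl(h_L-s_{j-1}|_L\bigr),
\]
and call the final value the \emph{gluing} of the family. It is linear in the family. Suppose the family is coherent, that is $h_L|_{L'}=h_{L'}$ for $L'\sus L$. Then $s_j|_L=h_L$ for $|L|\le j$, by induction on $j$. Indeed, the arguments of $E_L$ at stage $j$ lie in $N(L)$, and \eqref{eq:E} applies. So the gluing restricts to every $h_L$.

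Now define $E_L$ by induction on $|L|$. For $h\in G(L)$ let $s(h)$ be the gluing of $(h|_{L'})_{L'\subsetneq L}$. Then $p_L(h)=h-s(h)|_L$ is a projection of $G(L)$ onto $N(L)$. For a basis element $w$ put $E_L(w)=(p_Lw)^M$, where $M$ is the least positive integer admissible for all terms of $p_Lw$. By \eqref{eq:ext} we get $E_L(h)|_L=p_Lh$ for all $h$, and \eqref{eq:E} holds.

\smallskip
\emph{Step 3: the map $\sigma_b$.} Let $L^*$ be the lattice of subsets comparable with all members of $L$. Then $L^{**}=L$, and $L\cap L^*$ is a chain. Suppose $L$ has a proper nonempty member $A$. The largest member of $L^*$ inside $A$ and the smallest one containing $A$ are comparable with all of $L^*$, so they lie in $L\cap L^*$. One of them is proper and nonempty, because $L^*$ has such a member. So $L\cap L^*$ has a least proper nonempty member $S(L)$.

Given $h\in Z'[I]$, discard its unbounded terms. Put $h_{\{\emptyset,I\}}=0$, and $h_L=h_{S(L)}|_L$ for the other $L\in\cL$. Let $\sigma_bh$ be the gluing of this family. No choices were made, so $\sigma_b$ is natural, and each step preserves totals.

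Let $(h,0)\in Z^0[I]$. It remains to show that $h_S|_L=h_{S'}|_L$ whenever $S,S'\in L^*$, for then the family is coherent and $h_{L_S}=h_S$. If $S,S'$ are comparable, this follows from \eqref{eq:compat}. If $S\cap S'$ or $S\cup S'$ is proper and nonempty, compare both sets with it. Otherwise $S'=I\setminus S$. Then $L=\{\emptyset,I\}$, and both restrictions are zero.
\end{proof}

\subsection{Unbounded polyhedra}
When infinite values are allowed there is a direct formula. It is the inclusion--exclusion argument of J.-L.~Loday and M.~Ronco \cite{LR}, applied to preorders in \cite{FMP}.

\begin{lemma}\label{lem:unbounded}
There is a natural linear map $\sigma_\infty:Z'[I]\to\egp[I]$, preserving totals, whose values are combinations of joined EGP's, and such that $\partial'\sigma_\infty=\id$.
\end{lemma}

\begin{proof}
Define $\iota_S$ on $\egp[S]\te\egp[I\setminus S]$ by keeping the values of a submodular function on $L_S$ and changing the others to $\infty$. It is injective. The polyhedra in its image are joined, since no set with finite value contains an element outside $S$ and misses an element of $S$.

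The maps $f_S=\iota_S\Delta_S$ are commuting idempotents. Indeed, $f_Sf_{S'}=0$ for incomparable sets. For comparable sets, $f_Sf_{S'}$ keeps the values on $L_S\cap L_{S'}$ if $z(S)$ and $z(S')$ are finite, and gives $0$ otherwise. Put $y_S=\iota_Sh_S$. Then $f_Sy_S=y_S$, and $f_{S'}y_S=f_Sy_{S'}$ for all $S,S'$ by \eqref{eq:compat}.

For a nonempty collection $\mathcal S$ of proper nonempty subsets put $y_{\mathcal S}=(\prod_{S'\in\mathcal S}f_{S'})y_S$, which does not depend on the choice of $S\in\mathcal S$. Let $\sigma_\infty h=\sum_{\mathcal S}(-1)^{|\mathcal S|-1}y_{\mathcal S}$. Then for every $S$,
\[
f_S\sigma_\infty h=y_S-\prod_{S'}(1-f_{S'})\,y_S=y_S,
\]
and so $\Delta_S\sigma_\infty h=h_S$.
\end{proof}

\subsection{Prime normal cones}
\begin{lemma}\label{lem:prime}
There is a natural linear map $\tau:Z''[I]\to V[I]$, preserving totals, such that $\partial''\tau=\id$. It sends combinations of polytopes to combinations of polytopes of mass zero.
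\end{lemma}

\begin{proof}
Write the basis elements of $Z''[I]$ as pairs $(Q,F)$. Let $W_Q$ be the Minkowski sum of the generalized permutahedra
\[
\conv(0,\ e_b-e_a,\ e_c-e_a)
\]
over all triples with $b$ and $c$ strictly above $a$ in $Q$, allowing $b=c$. Put $P=F\boxplus W_Q$. It has the same total as $F$. We establish three properties.

First, $\Delta_QP=F$. The down-sets of $Q$ are tight on all of $F$, and at the vertex $0$ of every other summand. On the summand of $(a,b,c)$, the principal down-set of $a$ is tight only at $0$.

Second, $\Gamma(Q,F)\sus\Gamma(P)$. This follows from Lemma \ref{lem:graph}a, since $a$ and $b$ are not separated in the segment $[0,e_b-e_a]$. In particular $\Gamma(P)$ is connected, and so is $P$.

Third, $\Delta_{Q^\op}P=0$. A prime poset is connected and has no greatest element, so some element lies below two maximal ones. We may therefore choose a triple with $b,c$ incomparable. On its summand, the principal up-set of $b$ is tight only at $e_b-e_a$, and that of $c$ only at $e_c-e_a$.

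Now let $Q'$ be prime, with $\Delta_{Q'}P=F'\ne0$. By Lemma \ref{lem:graph}c we have $\Gamma(Q,F)\sus\Gamma(Q',F')$. If these graphs are equal, Fact \ref{fact:gallai} shows that $Q$ and $Q'$ have the same bubbles, and then that $Q'$ is $Q$ or $Q^\op$. The third property excludes $Q^\op$.

Put $\tau_0(Q,F)=P-\Pi_t$, a formal difference, where $t$ is the total of $F$. Since $\Pi_t$ is joined, $\partial''\Pi_t=0$. Thus $\partial''\tau_0=1+\nu$, where $\nu$ strictly increases the number of edges of $\Gamma(Q,F)$. So $\nu$ is nilpotent. It also preserves totals and boundedness. Take $\tau=\tau_0(1+\nu)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fill}]
Put $\sigma'=\sigma_b+\sigma_\infty(1-\partial'\sigma_b)$. Then $\partial'\sigma'=\id$. By Lemma \ref{lem:graph}d, $\sigma'$ takes values in $V[I]$ and $\partial''\sigma'=0$. So
\[
\sigma(h,y)=\tau y+\sigma'(h-\partial'\tau y)
\]
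satisfies $\partial\sigma=\id$. If $(h,y)\in Z^0[I]$, then $\tau y\in\gp[I]$ and $(h-\partial'\tau y,0)\in Z^0[I]$. On such families $\sigma'$ agrees with $\sigma_b$, so $\sigma(h,y)\in\gp[I]$.
\end{proof}

\section{A cointeraction preserving boundedness}\label{sec:main}

We define $\rho(P)$ by applying $\rho$ to the boundary of $P$ and filling in the result with $\sigma$. A multiple of an element without boundary is then added, to adjust the counit.

\subsection{Two counits}
Let $\ep$ be the character that is $1$ on affine subspaces and $0$ on all other EGP's. It occurs in \cite{FM}. On polytopes it is the basic character of \cite{AA}, the indicator of the points.

Let $\epsilon_\Pi(P)$ be $1$ if each connected factor of $P$ is a hyperplane or a translate of a standard permutahedron, and $0$ otherwise. The two characters agree on affine cones. Both are $1$ on points, so they factor through $q$.

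\begin{lemma}\label{lem:u}
Let $\epsilon$ be $\epsilon_\Pi$ or $\ep$. For $|I|\ge2$ and $t\in\RR$ there is a natural element $u_t\in\gp[I]$ of total $t$ with
\[
\partial u_t=0,\qquad\epsilon(u_t)=1,\qquad u_t\in V[I]+\ZZ o_t .
\]
For $\epsilon=\epsilon_\Pi$ it can be taken in $V[I]$.
\end{lemma}

\begin{proof}
For $\ep$ take $u_t=o_t-\Pi_t-\sigma(\partial o_t-\partial\Pi_t)$. The argument of $\sigma$ lies in $Z^0[I]$, and $\ep$ vanishes on the connected polytopes on $I$.

For $\epsilon_\Pi$ and $J\sus I$, raise the function of $\Pi_t$ by $\frac12$ on each singleton $\{j\}$ with $j\in J$. All defects remain at least $\frac12$, so this defines a joined polytope $\Pi_t^J$. Put
\[
u_t=\sum_{J\sus I}(-1)^{|J|}\,\Pi_t^J .
\]
By Lemma \ref{lem:graph}d we have $u_t\in V[I]$ and $\partial''u_t=0$. Given a proper nonempty $S$, choose $j\notin S$. Then $\{j\}$ is not comparable with $S$, so adding or removing $j$ cancels the terms of $\Delta_Su_t$ in pairs. For $J\ne\emptyset$ some defect of $\Pi^J_t$ exceeds $1$. Hence $\epsilon_\Pi(u_t)=1$.
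\end{proof}

\subsection{The recursion}
Fix $\epsilon$ and $u_t$ as in the lemma. Write $\sB=\egp^\circ$ and $g=q(o_t)$. On a one-element set put $\rho[a]=g\te[a]$.

Let $|I|\ge2$, and suppose $\rho$ is defined and commutes with the coproduct on smaller sets. Define $\rho$ on disconnected EGP's on $I$ by multiplicativity. There it commutes with every $\Delta_S$, by Lemma \ref{lem:ops}b. Since $\sB[I]$ is a free group, applying $\rho$ to each component gives a map $\rho:Z[I]\to\sB[I]\te Z[I]$. For $v\in V[I]$ of total $t$ put
\begin{align}
\psi(v)&=g\te v+(1\te\sigma)\bigl(\rho\,\partial v-g\te\partial v\bigr),\label{eq:psi}\\
\rho(v)&=\psi(v)+\bigl(q(v)-(1\te\epsilon)\psi(v)\bigr)\te u_t .\label{eq:rho}
\end{align}
As $\partial\sigma=\id$ and $\partial u_t=0$, we have
\begin{equation}\label{eq:comm}
(1\te\partial)\rho(v)=\rho(\partial v).
\end{equation}
So $\rho$ commutes with every $\Delta_S$ on $\egp[I]$, and the recursion continues. The map $\rho$ is natural, and the right factors of $\rho(P)$ have the same total as $P$.

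The multiplicative map $(1\te q)\rho$ kills the differences $[a]-[b]$. It therefore induces a multiplicative map $\td:\sB[I]\to\sB[I]\te\sB[I]$, with $\td q=(1\te q)\rho$.

\begin{proposition}\label{pro:coact}
We have $(1\te\epsilon)\rho=q$. The maps $\td,\epsilon$ make $\sB$ a double bimonoid, and $\rho$ makes $\egp$ a comodule bimonoid over $\sB$.
\end{proposition}

\begin{proof}
The first identity follows from \eqref{eq:rho} and multiplicativity. We prove the first two equations of \eqref{eq:axioms} by induction on $|I|$. They are clear for $|I|\le1$. By multiplicativity they hold on disconnected EGP's, and so on $Z[I]$. Let $v\in V[I]$ have total $t$.

Formula \eqref{eq:psi} gives $(\epsilon\te1)\psi(v)=v$. So $\epsilon$ vanishes on the coefficient of $u_t$ in \eqref{eq:rho}, and $(\epsilon\te1)\rho(v)=v$.

For coassociativity we first show that
\begin{equation}\label{eq:u}
\rho(u_t)\in\sB[I]\te u_t .
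\end{equation}
Write $u_t=w+n\,o_t$ with $w\in V[I]$. Then $\partial w=-n\,\partial o_t$. Every component of $\partial o_t$ is $o_t$, and $\rho(o_t)=g\te o_t$. Hence $\rho\,\partial w=g\te\partial w$ and $\psi(w)=g\te w$. This gives \eqref{eq:u}.

Next, $\psi(v)=g\te(v-\sigma\partial v)+(1\te\sigma)\rho\,\partial v$. Thus $\psi\sigma=(1\te\sigma)\rho$, and $\psi=g\te\id$ on the kernel of $\partial$ in $V[I]$. It follows that
\begin{align*}
(1\te\psi)\psi(v)&=g\te g\te(v-\sigma\partial v)+(1\te1\te\sigma)(1\te\rho)\rho\,\partial v,\\
(\td\te1)\psi(v)&=g\te g\te(v-\sigma\partial v)+(1\te1\te\sigma)(\td\te1)\rho\,\partial v .
\end{align*}
These are equal by induction. By \eqref{eq:rho} and \eqref{eq:u} we get
\[
(\td\te1)\rho(v)-(1\te\rho)\rho(v)=\beta\te u_t
\]
for some $\beta\in\sB[I]\te\sB[I]$. Applying $\epsilon$ to the last factor gives $\beta=\td q(v)-(1\te q)\rho(v)=0$.

So \eqref{eq:axioms} holds. Applying $q$ to the last factor of each equation gives the axioms for $\td$, except the right counit axiom. That one is the identity $(1\te\epsilon)\rho=q$.
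\end{proof}

\begin{proposition}\label{pro:bounded}
We have $\rho(\gp[I])\sus\gp^\circ[I]\te\gp[I]$.
\end{proposition}

\begin{proof}
We prove this by induction, together with the identity $(1\te m)\rho(P)=g\te m(P)$ for polytopes $P$. Both statements hold for $|I|\le1$ and pass to products. Let $P$ be a connected polytope with $|I|\ge2$. Applied to the components of $\partial P$, they give
\[
\rho\,\partial P-g\te\partial P\in\gp^\circ[I]\te Z^0[I].
\]
By Theorem \ref{thm:fill} and Lemma \ref{lem:u}, $\rho(P)$ contains only polytopes. For any proper nonempty $S$ we then have
\[
(1\te m)\rho(P)=(1\te m\Delta_S)\rho(P)=(1\te m)\rho(\Delta_SP)=g\te m(P).\qedhere
\]
\end{proof}

\subsection{Recovering the tangent cones}
From now on in this section $\epsilon=\epsilon_\Pi$ and $u_t\in V[I]$. Then $\rho(V[I])\sus\sB[I]\te V[I]$. So for every right factor of $\rho(P)$, the connected factors have the same underlying sets and the same totals as those of $P$.

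\begin{proposition}\label{pro:dQ}
For every preorder $Q$ we have $(1\te d_Q)\rho=\rho\,d_Q$.
\end{proposition}

\begin{proof}
We first show by induction on $|I|$ that $\rho$ commutes with every $\Delta_Q$. On disconnected EGP's this follows from Lemma \ref{lem:ops}b. If $Q$ has one bubble, then $\Delta_Q=\id$.

Otherwise $Q$ is a substitution into some $Q_0$ which is prime or has two bubbles. Let $v\in V[I]$. If $Q_0$ is prime or has two comparable bubbles, then $(1\te\Delta_{Q_0})\rho(v)=\rho(\Delta_{Q_0}v)$ by \eqref{eq:comm}. If it has two incomparable bubbles, both sides are zero, since $\Delta_{Q_0}$ vanishes on $V[I]$. The terms of $\Delta_{Q_0}v$ are disconnected, so Lemma \ref{lem:ops}c gives
\[
\rho(\Delta_Qv)=\rho(\Delta_Q\Delta_{Q_0}v)=(1\te\Delta_Q\Delta_{Q_0})\rho(v)=(1\te\Delta_Q)\rho(v).
\]

The map $\rho$ also commutes with each $p_k$. By Lemma \ref{lem:ops}d and M\"obius inversion, $d_Q$ is an integer combination of operators $p_k\Delta_{Q'}$.
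\end{proof}

\begin{theorem}\label{thm:main}
Over $\ZZ$, and with the counit $\epsilon_\Pi$, the following hold.
\begin{itemize}
\item[a.] $\egp^\circ$ is a double bimonoid, and $\rho$ makes $\egp$ a comodule bimonoid over it.
\item[b.] These structures restrict to polytopes: $\gp^\circ$ is a double bimonoid, and $\gp$ is a comodule bimonoid over it.
\item[c.] The map $\pi(P)=\sum_F\epsilon_\Pi(F)\cone_F(P)$ is a bimonoid retraction of $\egp$ onto the affine cones, and
\[
(1\te\pi)\rho(P)=\sum_{F\text{ face of }P}q(F)\te\cone_F(P).
\]
\end{itemize}
Parts a and b also hold for the coaction constructed from $\ep$.
\end{theorem}

\begin{proof}
Parts a and b are Propositions \ref{pro:coact} and \ref{pro:bounded}. The map $\pi=(\epsilon_\Pi\te1)\delta$ is a morphism of bimonoids, as noted after Definition \ref{def:coint}. The only face of an affine cone on which $\epsilon_\Pi$ is nonzero is the minimal one, so $\pi$ fixes the affine cones.

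For an EGP $F\in\egp[Q]$ and a down-set $A$ of $Q$, the function $x_A$ has a constant value $F_A$ on $F$. Let $C_Q(F)$ be the cone defined by $x_I=F_I$ and by $x_A\le F_A$ for all down-sets $A$. Define a linear map by $\pi_Q(F)=\epsilon_\Pi(F)C_Q(F)$. By Fact \ref{fact:face} we have $\pi=\sum_Q\pi_Qd_Q$.

All right factors of $\rho(F)$ give the same cone $C_Q(F)$, because they have the same totals on the bubbles. Therefore
\[
(1\te\pi_Q)\rho(F)=\bigl((1\te\epsilon_\Pi)\rho(F)\bigr)\te C_Q(F)=q(F)\te C_Q(F).
\]
By Proposition \ref{pro:dQ} we have $(1\te\pi)\rho(P)=\sum_Q(1\te\pi_Q)\rho(d_QP)$, and the formula follows.
\end{proof}

\begin{example}
Let $I=\{1,2\}$ and $t=1$, and describe a segment by the range of $x_1$. Then
\[
u_1=[0,1]-[0,\tfrac32]-[-\tfrac12,1]+[-\tfrac12,\tfrac32].
\]
The vertex cones of these four segments cancel, and $\pi(u_1)$ is the line $x_1+x_2=1$. A segment $P$ of total $1$ which is not a translate of $[0,1]$ has
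\[
\rho(P)=g\te P+q(P)\te u_1 .
\]
Under $1\te\pi$ the first term gives the two vertices with their rays. The second gives $P$ with its affine span.
\end{example}

\begin{remark}
The counit $\ep$ cannot give both b and c. The formula in c forces $\pi=(\epsilon\te1)\delta$. For $\epsilon=\ep$ this sends polytopes to sums of pointed cones, whereas $\delta$ of a segment contains a line.
\end{remark}

\section{Normal fans and unlabelled polytopes}\label{sec:var}

We apply the recursion to two other versions of $\gp$, now with $q=\id$. The construction and the proof of Proposition \ref{pro:coact} use only the following.
\begin{itemize}
\item The product is free commutative on $V$, and the axioms hold in degree one.
\item The componentwise action of $\rho$ preserves $Z$, and $\partial:V\to Z$ has a section $\sigma$.
\item The point $o_t$ is a product of elements $[a]$ with $\rho[a]=q[a]\te[a]$ and $\epsilon[a]=1$, and $g=q(o_t)$.
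\item The element $u_t$ has the three properties in Lemma \ref{lem:u}.
\end{itemize}

\subsection{Normal equivalence}
Let $\ngp$ be the quotient of $\gp$ which identifies polytopes with the same normal fan \cite{AA}. Two generalized permutahedra have the same normal fan if and only if their defects vanish on the same squares \cite[Section 4]{MPSSW}.

\begin{theorem}\label{thm:normal}
$\ngp$ is a double bimonoid over $\ZZ$, with the basic character as counit.
\end{theorem}

\begin{proof}
In the proof of Lemma \ref{lem:bounded}, identify two functions on $L$ when their defects vanish on the same squares of $L$. Restriction remains well defined. Every square of $L_S$ lies below or above $S$, so $G(L_S)$ becomes $\ngp[S]\te\ngp[I\setminus S]$. The mass becomes the sum of the coefficients. For admissible $M$, the squares of defect zero of $w^M$ are exactly those of $w$, so \eqref{eq:ext} still holds. Steps 2 and 3 are unchanged, and give $\sigma_b$ for $\ngp$.

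Use the boundary map $\partial'$ alone, and drop totals. Let $Z[I]$ consist of the families satisfying \eqref{eq:compat} whose components have a common mass $n$. Then
\[
\sigma h=n\,\Pi+\sigma_b(h-n\,\partial'\Pi)
\]
is a natural section with connected terms. For $|I|\ge3$ the mass condition follows from \eqref{eq:compat}, so $\rho$ preserves $Z[I]$. For $|I|=2$ it does so because it acts as $g\te\id$. Finally take $u=o-\sigma\partial'o$.
\end{proof}

\subsection{The Hopf algebra}
Let $\cH=\bigoplus_n(\QQ\te\gp[n])_{S_n}$. Its basis consists of the generalized permutahedra up to permutation of coordinates. It is the polynomial algebra on the span $\cV$ of the connected ones. Let $\cH_+$ be its part of positive degree. The maps $\delta$ and $\pi$ pass to relabelling classes.

\begin{theorem}\label{thm:hopf}
Let $\epsilon$ be $\epsilon_\Pi$ or $\ep$. There is a coproduct $\td$ with counit $\epsilon$ which makes $\cH$ a double bialgebra. For $\epsilon=\epsilon_\Pi$ it satisfies $(1\te\pi)\td=\delta$.
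\end{theorem}

\begin{proof}
Let $Y$ be a poset on $\{1,\dots,k\}$. A map $f:I\to Y$ pulls the order back to a preorder $Q_f$. Define $\Delta_Y:\cH\to\cH^{\te k}$ as the sum of the $\Delta_{Q_f}$ over all $f$, with the factor on $f^{-1}(j)$ put in position $j$. Define $\bar\Delta_Y$ and $d_Y$ in the same way from $\Delta_{Q_f}$ and $d_{Q_f}$, summing over surjections only. For the two-element chain, $\bar\Delta_Y$ is the reduced coproduct $\bar\Delta$.

Taking coinvariants is exact over $\QQ$. So the polytopal part of $Z$ has coinvariants
\[
\cZ=\ker\bigl(\bar\Delta\te1-1\te\bar\Delta\bigr)\ \oplus\ \bigoplus_{Y}\bigl(\cH_+^{\te|Y|}\bigr)^{\Aut Y}.
\]
Here the kernel is taken in $\cH_+\te\cH_+$, and $Y$ runs over the prime posets up to isomorphism. The boundary map becomes $\partial=(\bar\Delta,(\bar\Delta_Y)_Y)$.

An element of $\cZ$ of degree $n\ge2$ has an $S_n$-invariant representative. Its components $h_S$ have the same mass, also when $n=2$. By Corollary \ref{cor:fill}, the map $\partial:\cV\to\cZ$ is therefore onto. Choose a section $\sigma$ which preserves degrees and totals.

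Start the recursion with $\rho[a]=[a]\te[a]$. In degree $n$ and total $t$ take $g=o_t=[t/n]^n$, and take the class of $u_t$ from Lemma \ref{lem:u}. The componentwise action of $\rho$ preserves the first summand of $\cZ$ by induction, and the others because $\cH$ is commutative. The proof of Proposition \ref{pro:coact} now shows that $\td=\rho$ makes $\cH$ a double bialgebra.

Let $\epsilon=\epsilon_\Pi$. We show by induction on the degree that $\rho$ commutes with all $\Delta_Y$. This is equivalent to commuting with all $\bar\Delta_Y$, since $\Delta_Y$ is the sum of the $\bar\Delta_{Y'}$ over the induced subposets $Y'$. By Lemma \ref{lem:ops}b each $\Delta_Y$ is multiplicative, which settles products. If $Y$ is obtained by substituting posets $Y_j$ into $Y_0$, then Lemma \ref{lem:ops}c gives $\bar\Delta_Y=(\bigotimes_j\bar\Delta_{Y_j})\bar\Delta_{Y_0}$, up to the order of the factors. On $\cV$ this reduces the claim to prime and two-element posets, as in Proposition \ref{pro:dQ}.

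By Lemma \ref{lem:ops}d, projecting $\bar\Delta_Y$ to $\cV^{\te k}$ gives the sum of the $d_{Y'}$ over the orders $Y'\sus Y$ on the same set. So $\rho$ commutes with every $d_Y$. A face with $k$ connected factors occurs $k!$ times in $\sum_{|Y|=k}d_YP$, and its tangent cone is determined by $Y$ and the totals of the factors. The computation proving Theorem \ref{thm:main}c, with weights $1/k!$, gives $(1\te\pi)\td=\delta$.
\end{proof}

\begin{remark}
Take $\epsilon=\ep$. By \cite[Theorem 3.9]{Fo2}, the polynomial invariant attached to the counit is the unique morphism of double bialgebras $\cH\to\QQ[X]$. Here this is the basic invariant of \cite{AA}, which specializes to the chromatic polynomial of a graph.
\end{remark}

\section{Two obstructions}\label{sec:obs}

We show that the quotient $q$ and the negative coefficients in Theorem \ref{thm:main} are both necessary. No assumption is made on the form of the second coproduct.

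\subsection{Constant coordinates}
\begin{theorem}\label{thm:quotient}
Work over a field $\Bbbk$. Let $q':\gp\to\sB'$ be a quotient bimonoid. Suppose that $\gp$ is a comodule bimonoid over $\sB'$, with coaction $\rho'$ and counit $\epsilon'$, and that the second coproduct of $\sB'$ is induced by $\rho'$. Then $\sB'[\{1\}]$ is one-dimensional. If $\epsilon'q'$ is $1$ on points, then $q'$ factors through $\gp^\circ$.

In particular $\gp$ is not a double bimonoid over any nonzero commutative ring.
\end{theorem}

\begin{proof}
Identify $\gp[\{1\}]$ with the group algebra $\Bbbk[\RR]$. For a linear form $\xi$ on $\sB'[\{1\}]$ put $\phi_\xi=(\xi\te1)\rho'$. The segment from $(a,0)$ to $(0,a)$ has these two points as its faces $\Delta_{\{1\}}$ and $\Delta_{\{2\}}$, in some order. Since $m\Delta_{\{1\}}=m\Delta_{\{2\}}$, the last equation of \eqref{eq:axioms} gives
\[
(1\te m)\rho'(a,0)=(1\te m)\rho'(0,a).
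\]
Apply $(\xi\te\epsilon')\Delta_{\{1\}}$ to the left factor. By multiplicativity we get $\phi_\xi[a]=\phi_\xi[0]\cdot[a]$.

By coassociativity the $\phi_\xi$ are closed under composition, so the elements $\phi_\xi[0]$ form a subalgebra of $\Bbbk[\RR]$. It is finite-dimensional, because $\rho'[0]$ is a finite sum. A nonscalar element of $\Bbbk[\RR]$ has linearly independent powers, as one sees from its largest or smallest exponent. So each $\phi_\xi$ is a scalar, and $\rho'[a]=g'\te[a]$ for a fixed $g'\neq0$. The right counit axiom for $\sB'$ now gives $q'[a]=\epsilon'(q'[a])\,g'$, which proves the first two claims.

For the last claim, pass to a residue field and take $q'=\id$.
\end{proof}

\subsection{Subtraction}
The products and coproducts of our bimonoids have structure constants $0$ and $1$. So Definition \ref{def:coint} makes sense over any commutative semiring $R$. The category $\mathbf{set}_\NN$ of \cite{FM} is the case $R=\NN$.

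\begin{theorem}\label{thm:signs}
Suppose $1$ has no additive inverse in $R$. Then none of $\egp$, $\gp$, $\egp^\circ$, $\gp^\circ$, $\ngp$ is a double bimonoid over $R$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:semiring} we may assume that $R=\{0,1\}$ with $1+1=1$. Then $\td(P)$ is a set of pairs $(X,K)$ of basis elements, and nothing cancels. The axioms imply:
\begin{itemize}
\item[i.] $\td(P_1\times P_2)$ consists of the pairs $(X_1\times X_2,K_1\times K_2)$ with $(X_i,K_i)\in\td(P_i)$.
\item[ii.] $\td(\Delta_SP)$ consists of the pairs $(X,\Delta_SK)$ with $(X,K)\in\td(P)$ and $\Delta_SK\ne0$.
\item[iii.] $\td(P)$ contains a pair with left entry $P$, and a pair with right entry $P$.
\end{itemize}
Being a point, being a product along a given partition, and finiteness of $z(S)$ are all well defined on the three quotients. So one argument covers the five cases.

Let $P$ be the square pyramid with vertices $e_i+e_j$, for the pairs $\{i,j\}\ne\{1,2\}$ in $\{1,2,3,4\}$. Put $P_1=[e_1,e_2]$ and $P_2=[e_3,e_4]$. Then $\Delta_{12}P=P_1\times P_2$ is the base, and $\Delta_{34}P$ is the apex. The faces $\Delta_{123}P$ and $\Delta_{124}P$ are products along the partition $12|3|4$.

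By iii, choose $(P_1,K_1)\in\td(P_1)$ and $(X_2,P_2)\in\td(P_2)$, and put $X=P_1\times X_2$. By i and ii there is a pair $(X,K)\in\td(P)$ with $\Delta_{12}K=K_1\times P_2$. Let $z$ be the function of $K$. As $P_2$ is bounded, $z(123)$ and $z(124)$ are finite.

By ii we have $(X,\Delta_{123}K)\in\td(\Delta_{123}P)$. By i, $\Delta_{123}K$ is then a product along $12|3|4$, so $z(3)<\infty$. In the same way $z(4)<\infty$. Submodularity gives $z(34)<\infty$, and hence $(X,\Delta_{34}K)\in\td(\Delta_{34}P)$. Since $\Delta_{34}P$ is a point, i shows that $X$ is a point. But $X$ has the segment $P_1$ as a factor.
\end{proof}

Together with Theorems \ref{thm:main} and \ref{thm:normal}, this determines the possible coefficients.

\begin{corollary}
Let $R$ be a nonzero commutative semiring. Each of $\egp^\circ$, $\gp^\circ$ and $\ngp$ can be made a double bimonoid over $R$ if and only if $R$ is a ring. For $\gp$ this is never possible.
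\end{corollary}

\appendix
\section{Semirings}

The following is a standard fact, and we include its short proof.

\begin{lemma}\label{lem:semiring}
A commutative semiring $R$ in which $1$ has no additive inverse admits a homomorphism to the Boolean semiring.
\end{lemma}

\begin{proof}
Consider the proper ideals $J$ such that $a+b\in J$ implies $a\in J$. The additively invertible elements form one, so by Zorn's lemma there is a maximal one. Call it $J$. For $a\notin J$, the summands of elements of $J+Ra$ form a larger ideal with the same property. Hence $1+y=j+ra$ for some $y,r\in R$ and $j\in J$. Multiplying two such equations shows that $a,b\notin J$ implies $ab\notin J$. So the indicator function of $R\setminus J$ is a homomorphism.
\end{proof}

\end{document}
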